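\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the scope of the conservation theorem\\ for local reflection principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}{Question}
\newtheorem{cl}{Claim}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PRR}{\mathrm{Pr}^{\mathrm{R}}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Prov}_T}
\newcommand{\Proof}{\mathrm{Proof}_T}
\newcommand{\Con}{\mathrm{Con}_T}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
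\newcommand{\SC}{\mathbf{\Sigma_1 C}}
\newcommand{\num}{\overline}
\newcommand{\N}{\mathbb{N}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\Mode}{\mathrm{Mode}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}_T}
\newcommand{\cG}{\mathcal{G}_T}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\maketitle

\begin{abstract}
Kogure and Kurahashi proved that if a provability predicate $\PR(x)$ of $T$ satisfies $\D{2}$, then $T+\Rfn(\PR)$ is $\Gamma$-conservative over $T+\Rfn_\Gamma(\PR)$ for $\Gamma\in\{\Sigma_n,\Pi_{n+1}\mid n\geq1\}$.
We determine the scope of this theorem.
First, we settle the missing case $\Gamma=\Pi_1$, and obtain a Rosser predicate for which conservation holds at every level.
Second, we show that no combination of the conditions $\bE$, $\bM$, $\bC$, $\D{3}$ and $\SC$ can replace $\D{2}$ unless it implies $\D{2}$.
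Third, we characterize the possible sets of pairs $(\Gamma,\Theta)$ for which a consistent $T+\Rfn(\PR)$ is $\Theta$-conservative over $T+\Rfn_\Gamma(\PR)$, both for arbitrary predicates and for Rosser predicates.
We also answer the two questions left open by Kogure and Kurahashi.
\end{abstract}

\section{Introduction}

Fix a consistent recursively axiomatized extension $T$ of Peano Arithmetic $\PA$.
A provability predicate $\PR(x)$ of $T$ gives rise to the local reflection principle $\Rfn(\PR)$, which consists of all sentences $\PR(\gn{\varphi})\to\varphi$.
Restricting $\varphi$ to a class $\Gamma$ gives the fragment $\Rfn_\Gamma(\PR)$.
For the canonical predicate, these schemes are written $\Rfn(T)$ and $\Rfn_\Gamma(T)$.
Beklemishev \cite{Bek97} proved the following theorem for the canonical predicate, and Kogure and Kurahashi discovered that it needs only the distribution law $\D{2}$.

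\begin{thm*}[Kogure and Kurahashi {\cite[Theorem 3.1]{KK24}}]
If $\PR(x)$ satisfies $\D{2}$ and $\Gamma\in\{\Sigma_n,\Pi_{n+1}\mid n\geq1\}$, then $T+\Rfn(\PR)$ is $\Gamma$-conservative over $T+\Rfn_\Gamma(\PR)$.
\end{thm*}

Kurahashi \cite[Problem 7.1]{Kur16} had asked whether such conservation holds for all Rosser provability predicates $\PRR(x)$.
Several counterexamples were constructed in \cite{KK24}, and two questions were left open there.
In the second one, $T_\omega$ is $T$ together with its finitely iterated consistency statements.

\begin{ques}[{\cite[Section 3.3]{KK24}}]\label{Q1}
For the Rosser predicate of \cite[Theorem 3.8]{KK24}, is $T+\Rfn(\PRR)$ also $\Pi_1$-conservative over $T+\Rfn_{\Pi_1}(\PRR)$?
\end{ques}

\begin{ques}[{\cite[Problem 5.3]{KK24}}]\label{Q2}
Suppose that $T_\omega$ is consistent and that $T+\Rfn(T)$ is $\Sigma_1$-conservative over $T_\omega$. Must $T$ be $\Sigma_1$-sound?
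\end{ques}

In this paper we extend the conservation theorem, show that its hypothesis is sharp, and describe all the ways in which its conclusion can fail.
Both questions are answered affirmatively.
The following special case of our classification gives a complete solution to Kurahashi's problem.

\begin{thm*}[Corollary \ref{cor:diag}]
For $\cY\subseteq\{\Sigma_n,\Pi_n\mid n\geq1\}$, the following are equivalent:
\begin{enumerate}
\item There is a Rosser provability predicate $\PRR(x)$ of $T$ such that $T+\Rfn(\PRR)$ is $\Gamma$-conservative over $T+\Rfn_\Gamma(\PRR)$ exactly when $\Gamma\in\cY$.
\item $\cY$ is a $\Pi^0_2$ set, and $\Sigma_1\in\cY$ if $T$ is $\Sigma_1$-sound.
\end{enumerate}
\end{thm*}

In Section \ref{sec:pos}, we generalize the theorem of Kogure and Kurahashi so that it applies to $\Pi_1$.
It follows that a Rosser predicate satisfying $\D{2}$ has the conservation property at all levels if and only if its reflection principle is $\Pi_1$-conservative over $T+\Con$.
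This answers Question \ref{Q1}.
We also axiomatize the $\Pi_1$ consequences of $T+\Rfn(\PR)$ for every predicate satisfying $\D{2}$.

The condition $\D{2}$ is the conjunction of monotonicity $\bM$ and closure under conjunction $\bC$.
In Section \ref{sec:neg}, we prove that neither half can be dropped, even in the presence of extensionality and formalized $\Sigma_1$-completeness.

In Section \ref{sec:sigma}, we prove an unboundedness theorem for arbitrary provability predicates.
Its $\Sigma_1$ case answers Question \ref{Q2}.

In Section \ref{sec:class}, we let the class of reflected sentences and the class of conserved sentences vary independently.
Our main result, Theorem \ref{thm:main}, lists all the patterns of conservation that occur for consistent reflection principles.

\section{Preliminaries and known results}\label{sec:pre}

All theories are in the language of arithmetic.
We use the syntactic classes $\Sigma_n$ and $\Pi_n$ of \cite[Section 2]{KK24}, call $n$ their \emph{level}, and put $\cH:=\{\Sigma_n,\Pi_n\mid n\geq1\}$.
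The dual of $\Gamma\in\cH$ is denoted by $\Gamma^d$.
Each $\Gamma$ is closed under $\land$ and $\lor$, and contains $\neg\varphi$ and $\varphi\to\psi$ whenever $\varphi\in\Gamma^d$ and $\psi\in\Gamma$.
For $\Gamma,\Theta\in\cH$,
\begin{equation}\label{eq:dual}
\Theta\nsubseteq\Gamma\iff\Gamma^d\subseteq\Theta\iff\Gamma\subseteq\Theta^d.
\end{equation}
A formula is $\Delta_1(S)$ if it is equivalent in $S$ both to a $\Sigma_1$ formula and to a $\Pi_1$ formula.
When we define a $\Gamma$ formula using $\Delta_1(\PA)$ components, we mean a $\PA$-equivalent formula belonging to $\Gamma$.
We fix $\Gamma$ formulas $\True_\Gamma(x)$ that are the usual truth definitions for $\Gamma$ sentences.
The G\"odel number of $\neg\varphi$ is assumed to exceed that of $\varphi$.
From now on we usually omit corners, and write $\PR(\varphi)$ for $\PR(\gn{\varphi})$.

The witness comparison formulas $\exists x\,\alpha(x)\prec\exists x\,\beta(x)$ and $\exists x\,\alpha(x)\preccurlyeq\exists x\,\beta(x)$ stand for $\exists x(\alpha(x)\land\forall y\leq x\,\neg\beta(y))$ and $\exists x(\alpha(x)\land\forall y<x\,\neg\beta(y))$, respectively.

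\subsection{Provability predicates and derivability conditions}

Let $\Proof(x,y)$ be the canonical single-conclusion proof predicate of $T$, and let $\Prov(x)$ and $\Con$ be the associated provability predicate and consistency statement.
Put $\Con^0:\equiv 0=0$, $\Con^{n+1}:\equiv\neg\Prov(\neg\Con^n)$, and $T_\omega:=T+\{\Con^n\mid n\in\omega\}$.

A \emph{provability predicate} of $T$ is a $\Sigma_1$ formula $\PR(x)$ such that, for all formulas $\varphi$, $\N\models\PR(\varphi)$ if and only if $T\vdash\varphi$.
We consider the following conditions (see \cite{Kur25}).
\begin{description}
\item[$\D{2}$] $T\vdash\PR(\varphi\to\psi)\to(\PR(\varphi)\to\PR(\psi))$.
\item[$\D{3}$] $T\vdash\PR(\varphi)\to\PR(\PR(\varphi))$.
\item[$\SC$] $T\vdash\sigma\to\PR(\sigma)$ for all $\Sigma_1$ sentences $\sigma$.
\item[$\bE$] If $T\vdash\varphi\leftrightarrow\psi$, then $T\vdash\PR(\varphi)\leftrightarrow\PR(\psi)$.
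\item[$\bM$] If $T\vdash\varphi\to\psi$, then $T\vdash\PR(\varphi)\to\PR(\psi)$.
\item[$\bC$] $T\vdash\PR(\varphi)\land\PR(\psi)\to\PR(\varphi\land\psi)$.
\end{description}
Clearly $\bM$ implies $\bE$, $\SC$ implies $\D{3}$, and $\D{2}$ is equivalent to $\bM$ together with $\bC$.
Under $\D{2}$, for any finite and possibly empty $X$,
\begin{equation}\label{eq:D2}
T\vdash\bigwedge_{j\in X}\varphi_j\to\psi\quad\text{implies}\quad T\vdash\bigwedge_{j\in X}\PR(\varphi_j)\to\PR(\psi).
\end{equation}

A \emph{Rosser provability predicate} is a formula
\[
\PRR(x):\equiv\exists y\,\Prf(x,y)\prec\exists y\,\Prf(\dot\neg x,y),
\]
where $\Prf(x,y)$ is $\Delta_1(\PA)$, and $\PA$ proves that each $y$ has at most one conclusion $x$ and that $\forall x(\exists y\,\Prf(x,y)\leftrightarrow\Prov(x))$.
The last requirement is not listed in the definition in \cite{KK24}, but it is used there, and it holds for all the predicates constructed there.
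It gives
\begin{equation}\label{eq:con}
\PA\vdash\PRR(\varphi)\to\Prov(\varphi),\qquad\PA+\Con\vdash\Prov(\varphi)\to\PRR(\varphi).
\end{equation}
Let $\PR^*(x)$ be the $\Pi_1$ formula $\neg\bigl(\exists y\,\Prf(\dot\neg x,y)\preccurlyeq\exists y\,\Prf(x,y)\bigr)$.
Since every formula has a proof when $\neg\Con$ holds, we also have
\begin{equation}\label{eq:incon}
\PA\vdash\PRR(\varphi)\to\PR^*(\varphi),\qquad\PA+\neg\Con\vdash\PR^*(\varphi)\to\PRR(\varphi).
\end{equation}

\subsection{Reflection and partial conservativity}

A theory $U$ is \emph{$\Theta$-conservative} over $S$ if $S$ proves all $\Theta$ sentences provable in $U$.
The \emph{conservation pattern} of $\PR(x)$ is the set
\[
\CP(\PR):=\{(\Gamma,\Theta)\in\cH^2\mid T+\Rfn(\PR)\text{ is $\Theta$-conservative over }T+\Rfn_\Gamma(\PR)\}.
\]
We use the following results.

\begin{fact}[Beklemishev \cite{Bek97,Bek05}]\label{fact:Bek}
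$\CP(\Prov)$ contains $(\Sigma_1,\Pi_1)$ and all $(\Gamma,\Gamma)$ with $\Gamma\neq\Pi_1$.
\end{fact}

\begin{fact}[Goryachev \cite{Gor86}]\label{fact:Gor}
$T+\Rfn(T)$ is a $\Pi_1$-conservative extension of $T_\omega$.
In particular, the two theories are equiconsistent.
\end{fact}

Formalized $\Sigma_1$-completeness gives $T+\Con\vdash\Rfn_{\Pi_1}(T)$, so $T+\Con\vdash\Rfn_{\Pi_1}(\PRR)$ by (\ref{eq:con}).
Also by (\ref{eq:con}), if $T+\Rfn_\Gamma(\PRR)$ proves $\Con$, then it is equivalent to $T+\Rfn_\Gamma(T)$, as essentially observed by Goryachev \cite{Gor89}.

\begin{fact}[Kurahashi \cite{Kur16}; see also {\cite[Theorem 4.1]{KK24}}]\label{fact:Kur}
Some Rosser provability predicate satisfies $T+\Rfn_{\Sigma_1}(\PRR)\vdash\Con$.
\end{fact}

\begin{fact}[Solovay; see {\cite[Theorem 2.7]{Gua79} and \cite[Theorem 5.3]{Lin03}}]\label{fact:Sol}
For any $\Gamma\in\cH$ and any r.e.~extension $S$ of $\PA$, there is a $\Gamma$ sentence $\gamma$ such that $S+\gamma$ is $\Gamma^d$-conservative over $S$ and $S+\neg\gamma$ is $\Gamma$-conservative over $S$.
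\end{fact}

We call $\gamma$ a \emph{$\Gamma$ Solovay sentence over $S$}.
It is obtained primitive recursively from $\Gamma$ and an index of $S$.
Indeed, for $\Gamma=\Sigma_n$ it is a fixed point of
\[
\gamma\leftrightarrow\exists y\bigl(\Prf^{\Sigma_n}_S(\neg\gamma,y)\land\forall z\leq y\,\neg\Prf^{\Pi_n}_S(\gamma,z)\bigr),
\]
where $\Prf^\Lambda_S(x,y)$ says that $y$ is an $S$-proof of $u\to x$ for a true $\Lambda$ sentence $u$.
For $\Pi_n$, one takes its negation.
If $S$ is consistent, then $\gamma$ is not $S$-equivalent to any $\Gamma^d$ sentence: otherwise the first property gives $S\vdash\gamma$, and then the second gives $S\vdash0=1$.
In particular, $\gamma$ is then independent of $S$.

Put $\cS:=\{(\Gamma,\Sigma_1)\mid\Gamma\in\cH\}$ if $T$ is $\Sigma_1$-sound, and $\cS:=\emptyset$ otherwise.
For the canonical predicate, the next proposition goes back to Kreisel and L\'evy \cite{KL68}.

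\begin{prop}\label{prop:sound}
If $T$ is $\Sigma_1$-sound, then so is $T+\Rfn(\PR)$, for every provability predicate $\PR(x)$.
Hence $\cS\subseteq\CP(\PR)$ always holds.
\end{prop}
\begin{proof}
An instance $\PR(\varphi)\to\varphi$ is provable in $T$ if $T\vdash\varphi$, and otherwise follows from the true $\Pi_1$ sentence $\neg\PR(\varphi)$.
Adding true $\Pi_1$ sentences preserves $\Sigma_1$-soundness.
Finally, true $\Sigma_1$ sentences are provable in $T$.
\end{proof}

\section{The conservation theorem at all levels}\label{sec:pos}

This section has two parts.
We first treat the case $\Gamma=\Pi_1$ of the conservation theorem.
We then construct a predicate with the conservation property at all levels, on which our later Rosser predicates are built.

\subsection{Extending the theorem to $\Pi_1$}

The proof in \cite{KK24} requires $\PR(x)$ to be a $\Gamma$ formula.
We replace it by a $\Gamma$ formula $Q(x)$ that it implies.
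Taking $Q=\PR$ gives the theorem of Kogure and Kurahashi quoted above, whose argument we adapt.

\begin{thm}\label{thm:Q}
Let $\PR(x)$ satisfy $\D{2}$ and let $\Gamma\in\cH$.
Let $Q(x)$ be a $\Gamma$ formula with $T\vdash\PR(\varphi)\to Q(\varphi)$ for all sentences $\varphi$.
Then $T+\Rfn(\PR)$ is $\Gamma$-conservative over
\[
T+\Rfn_\Gamma(\PR)+\{Q(\varphi)\to\PR(\varphi)\mid\varphi\text{ is a sentence}\}.
\]
\end{thm}
\begin{proof}
Suppose $T\vdash\bigwedge_{i<k}(\PR(\varphi_i)\to\varphi_i)\to\gamma$ with $\gamma\in\Gamma$, and let $\mathcal{M}$ be a model of the displayed theory.
Put $X:=\{i<k\mid\mathcal{M}\models\PR(\varphi_i)\}$, and let $\delta$ be the $\Gamma$ sentence $\gamma\lor\bigvee_{i\notin X}Q(\varphi_i)$.
Each of $\varphi_i$ and $\neg Q(\varphi_i)$ implies $\PR(\varphi_i)\to\varphi_i$ in $T$, so $T\vdash\bigwedge_{j\in X}\varphi_j\to\delta$.
By (\ref{eq:D2}), $\mathcal{M}\models\PR(\delta)$, and hence $\mathcal{M}\models\delta$.
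For $i\notin X$ we have $\mathcal{M}\models\neg Q(\varphi_i)$.
Therefore $\mathcal{M}\models\gamma$.
\end{proof}

\begin{cor}\label{cor:Pi1}
For a Rosser provability predicate $\PRR(x)$ satisfying $\D{2}$, the following are equivalent:
\begin{enumerate}
\item $T+\Rfn(\PRR)$ is $\Gamma$-conservative over $T+\Rfn_\Gamma(\PRR)$ for all $\Gamma\in\cH$.
\item $T+\Rfn(\PRR)$ is $\Pi_1$-conservative over $T+\Con$.
\end{enumerate}
\end{cor}
\begin{proof}
$(1\Rightarrow2)$: This follows from $T+\Con\vdash\Rfn_{\Pi_1}(\PRR)$.

$(2\Rightarrow1)$: For $\Gamma\neq\Pi_1$, apply Theorem \ref{thm:Q} with $Q=\PRR$.
Let $\pi$ be a $\Pi_1$ sentence provable in $T+\Rfn(\PRR)$.
Theorem \ref{thm:Q} with $Q=\PR^*$ and (\ref{eq:incon}) give $T+\Rfn_{\Pi_1}(\PRR)+\neg\Con\vdash\pi$.
By assumption $T+\Con\vdash\pi$.
Thus $T+\Rfn_{\Pi_1}(\PRR)\vdash\pi$.
\end{proof}

The predicate of \cite[Theorem 3.8]{KK24} is shown there to satisfy $\D{2}$ and Clause 2.
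So the answer to Question \ref{Q1} is yes.

For an arbitrary predicate satisfying $\D{2}$, the $\Pi_1$ consequences of reflection are obtained by iterating a rule, in the spirit of Beklemishev's reduction property \cite{Bek05}.
Define increasing sets of $\Pi_1$ sentences by $I_0:=\emptyset$ and
\[
I_{k+1}:=\{\PR(\alpha\to\pi)\to\pi\mid\alpha,\pi\text{ are $\Pi_1$ sentences and }T+I_k\vdash\alpha\}.
\]
Under $\D{2}$, the theory $T+I_1$ is equivalent to $T+\Rfn_{\Pi_1}(\PR)$.

\begin{thm}\label{thm:rule}
If $\PR(x)$ satisfies $\D{2}$, then $T+\Rfn(\PR)$ is a $\Pi_1$-conservative extension of $T+\bigcup_kI_k$.
Consequently, $(\Pi_1,\Pi_1)\in\CP(\PR)$ if and only if $T+I_1\vdash I_2$.
\end{thm}
\begin{proof}
Induction on $k$ shows $T+\Rfn(\PR)\vdash I_k$.
Suppose $T\vdash\bigwedge_{i<k}(\PR(\varphi_i)\to\varphi_i)\to\pi$ with $\pi\in\Pi_1$.
For $X\subseteq\{0,\dots,k-1\}$, define the $\Pi_1$ sentences
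\[
\pi_X:\equiv\bigwedge_{j\in X}\PR(\varphi_j)\to\pi,\qquad\alpha_X:\equiv\bigwedge_{i<k,\ i\notin X}\pi_{X\cup\{i\}}.
\]
The sentence $\alpha_X\land\neg\pi_X$ implies $\neg\pi$ and $\neg\PR(\varphi_i)$ for all $i\notin X$.
Hence
\begin{equation}\label{eq:rule}
T\vdash\bigwedge_{j\in X}\varphi_j\to(\alpha_X\to\pi_X).
\end{equation}
Since $\neg\pi_X$ implies $\bigwedge_{j\in X}\PR(\varphi_j)$, (\ref{eq:D2}) yields $T\vdash\neg\pi_X\to\PR(\alpha_X\to\pi_X)$.
So $T+I_l\vdash\alpha_X$ implies $T+I_{l+1}\vdash\pi_X$.
By downward induction on $|X|$, we obtain $T+I_{k-|X|}\vdash\alpha_X$.
For $X=\emptyset$, (\ref{eq:rule}) now gives $T+I_k\vdash\pi$.

For the last assertion, note that $I_2$ consists of $\Pi_1$ theorems of $T+\Rfn(\PR)$, and that $T+I_1\vdash I_2$ implies $I_k=I_2$ for all $k\geq2$.
\end{proof}

For the canonical predicate, $T+I_k$ is equivalent to $T+\Con^k$.
Thus Theorem \ref{thm:rule} extends Goryachev's theorem to all predicates satisfying $\D{2}$.

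\subsection{A predicate with the conservation property at all levels}\label{sub:base}

Let $P_m$ be the finite set of formulas having a $T$-proof $\leq m$, where $P_0=\emptyset$.
A set of formulas is \emph{satisfiable} if it is propositionally satisfiable when atomic and quantified formulas are read as propositional variables.
We write $\vdash_m\varphi$ if $P_m\cup\{\neg\varphi\}$ is not satisfiable.
This relation is primitive recursive, and $\PA$ proves that $\Prov(x)$ is equivalent to $\exists m\,(\vdash_m x)$.

The construction has an r.e.~set $K\subseteq\omega$ as a parameter.
Let $K_m$ be the part of $K$ enumerated in $m$ steps.
Fix a false $\Sigma_1$ sentence $\theta\equiv\exists w\,\theta_0(w)$, with $\theta_0$ bounded, such that $T\vdash\theta$ if $T$ is not $\Sigma_1$-sound.

We define a bell that rings at most once, and that may have a \emph{mode} $i\in\omega$ when it rings.
The $\Delta_1(\PA)$ formulas $\Bell(m)$ and $\Mode(m,i)$ say that it rings at stage $m$, and that it does so in mode $i$.
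By the Fixed Point Lemma, the definition may refer to $\Sigma_1$ formulas $\PR_0(x)$ and $\mu(z)$ for which $\PA$ proves
\[
\PR_0(x)\leftrightarrow\exists m\bigl((\vdash_m x)\land\forall k<m\,\neg\Bell(k)\bigr),\qquad\mu(z)\leftrightarrow\exists m\,\Mode(m,z).
\]
Write $\mu_i$ for $\mu(\num{i})$.
Say that a sentence $\sigma$ is \emph{refuted at $m$} if the following set is not satisfiable:
\begin{equation}\label{eq:refuted}
P_m\cup\{\sigma\}\cup\{\neg\PR_0(\psi)\mid\psi\text{ has G\"odel number}\leq m\text{ and }\nvdash_m\psi\}.
\end{equation}
The bell rings at the least stage $m$ at which one of the following holds.
\begin{enumerate}
\item[(i)] $\theta$ has no witness $\leq m$, and $\mu_i$ is refuted at $m$ for some $i\leq m$ with $i\notin K_m$.
\item[(ii)] Some $\Sigma_1$ sentence $\sigma$ with G\"odel number $\leq m$ is refuted at $m$, and $\True_{\Sigma_1}(\sigma)$ has a witness $\leq m$.
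\item[(iii)] $P_{m+1}$ is not satisfiable.
\end{enumerate}
If (i) holds at that stage, the mode is the least such $i$.
Otherwise there is no mode.
The sentences $\mu_i$ are thus pairwise incompatible in $\PA$.

Bells come from Guaspari and Solovay \cite{GS79}, and the use of propositional consequence from Arai \cite{Ara90} and Kurahashi \cite{Kur20}.
Clause (ii) is adapted from the proof of \cite[Theorem 3.8]{KK24}.
Clause (i), in the style of Solovay \cite{Sol76}, provides models of the theories
\[
W_i:=T+\mu_i+\{\neg\PR_0(\psi)\mid T\nvdash\psi\}.
\]

\begin{lem}\label{lem:base}\leavevmode
\begin{enumerate}
\item $\PA\vdash\exists m\,\Bell(m)\leftrightarrow\neg\Con$.
For each $n\in\omega$, $\PA$ proves that if $\Bell(m)$, then $m>\num{n}$ and $P_m$ is satisfiable.
\item In $\PA$, $\PR_0(x)$ is equivalent to $\Prov(x)$ if $\Con$ holds, and to $\vdash_m x$ if $\Bell(m)$ holds.
Hence $\PR_0(x)$ is a provability predicate satisfying $\D{2}$.
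\item If $i\in K$, then $\PA\vdash\neg\mu_i$.
If $i\notin K$, then $W_i$ is consistent.
In a model of $W_i$, $\PR_0(\psi)$ holds for a standard $\psi$ if and only if $T\vdash\psi$.
In particular, $W_i\vdash\Rfn(\PR_0)$.
\item $T+\Rfn(\PR_0)$ is $\Pi_1$-conservative over $\PA+\Con$.
\item If $F(m)$ is $\Delta_1(\PA)$, then $\exists m(\Mode(m,\num{i})\land F(m))$ is $\Delta_1(\PA+\mu_i)$.
It is $\Delta_1(T)$ if $T$ is not $\Sigma_1$-sound.
\end{enumerate}
\end{lem}
\begin{proof}
1. Argue in $\PA$.
If $T$ is inconsistent, then (iii) eventually holds, so the bell rings.
Conversely, let it ring at $m$.
If (iii) holds, then $T$ is inconsistent.
Otherwise some true $\Sigma_1$ sentence $\sigma$ is refuted at $m$; in case (i), it is $\mu_i$ for the mode $i$.
By formalized $\Sigma_1$-completeness, $T$ proves $\sigma$ and $\Bell(\num{m})$.
Whenever $\nvdash_m\psi$, $T$ proves this fact too, and therefore proves $\neg\PR_0(\psi)$.
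So $T$ proves every member of the unsatisfiable finite set (\ref{eq:refuted}), and is inconsistent.
Also, $P_m$ is satisfiable, since either $m=0$ or (iii) failed at $m-1$.

As $T$ is in fact consistent, the bell does not ring in $\N$.
Hence $\PA\vdash\neg\Bell(\num{n})$ for every $n$.

2. This follows from Clause 1 and the definition of $\PR_0(x)$.

3. If $i\in K$, then $i\in K_n$ for some $n$, and $\PA\vdash\neg\mu_i$ by Clause 1.
Suppose that $i\notin K$ and that $W_i$ is inconsistent.
Then $T\vdash\neg\bigl(\mu_i\land\bigwedge_{l<k}\neg\PR_0(\psi_l)\bigr)$ for some $T$-unprovable formulas $\psi_l$.
So (i) holds in $\N$ for all large $m$, and the bell rings in $\N$, a contradiction.
The remaining assertions are immediate.

4. Let $T\vdash\bigwedge_{l<k}(\PR_0(\varphi_l)\to\varphi_l)\to\pi$ with $\pi\in\Pi_1$, and argue in $\PA+\neg\pi$.
Take $m$ above this proof, the G\"odel numbers of $\neg\pi$ and of the $\varphi_l$, and a witness of $\True_{\Sigma_1}(\neg\pi)$.
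Consider a valuation satisfying (\ref{eq:refuted}) for $\sigma\equiv\neg\pi$.
It satisfies $\varphi_l$ if $\vdash_m\varphi_l$, and $\neg\PR_0(\varphi_l)$ otherwise.
Hence it satisfies $\pi$, which is impossible.
So (ii) holds at $m$, the bell rings by stage $m$, and $\neg\Con$ holds.

5. Under $\mu_i$, the sentence is equivalent to $\forall m(\Bell(m)\to F(m))$.
Under $\theta$, by the first requirement of (i), it is equivalent to $\forall w\bigl(\theta_0(w)\to\exists m<w\,(\Mode(m,\num{i})\land F(m))\bigr)$.
\end{proof}

The next lemma turns $\PR_0(x)$, and suitable enlargements of it, into Rosser predicates.

\begin{lem}\label{lem:Rosser}
Let $A(m,x)$ be a $\Delta_1(\PA)$ formula such that $\PA$ proves: if $\Bell(m)$ and $A(m,x)$, then $\nvdash_m\dot\neg x$.
Then there is a Rosser provability predicate $\PRR(x)$ such that, for every formula $\varphi$,
\[
\PA\vdash\PRR(\varphi)\leftrightarrow\PR_0(\varphi)\lor\exists m(\Bell(m)\land A(m,\varphi)).
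\]
\end{lem}
\begin{proof}
Say that $x$ is \emph{accepted at $m$} if $\vdash_m x$ or $A(m,x)$.
Let $L_m$ be the list consisting of three consecutive blocks:
the accepted formulas with G\"odel number $\leq m$, in increasing order;
the other formulas with G\"odel number $\leq m$, in decreasing order;
and all formulas.
Let $\Prf(x,y)$ say that either the bell rings at no stage $<y$ and $\Proof(x,y)$, or it rings at some $m<y$ and $x$ is the $(y-m)$-th entry of $L_m$.
By Lemma \ref{lem:base}.1, $\PA\vdash\forall x(\exists y\,\Prf(x,y)\leftrightarrow\Prov(x))$.
So $\Prf(x,y)$ defines a Rosser provability predicate $\PRR(x)$.

Fix $\varphi$ and argue in $\PA$.
If $\Con$ holds, both sides of the equivalence amount to $\Prov(\varphi)$.
Otherwise the bell rings at some $m$, which exceeds the G\"odel number of $\neg\varphi$, and $P_m$ is satisfiable.
We must show that $\PRR(\varphi)$ holds exactly when $\varphi$ is accepted at $m$.
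If $\varphi\in P_m$, both hold.
If $\neg\varphi\in P_m$, both fail, by the assumption on $A$.
In the remaining case, $\PRR(\varphi)$ says that $\varphi$ occurs in $L_m$ before $\neg\varphi$.
If $\varphi$ is accepted, then $\neg\varphi$ first occurs later in the first block or in the second block.
If not, then $\neg\varphi$ occurs in the first block or earlier in the second block.
\end{proof}

\begin{thm}\label{thm:all}
For every $\Gamma\in\cH$, $T+\Rfn(\PR_0)$ is $\Gamma$-conservative over $T+\Rfn_\Gamma(\PR_0)$.
There is a Rosser provability predicate satisfying $\D{2}$ with the same property.
\end{thm}
\begin{proof}
Lemma \ref{lem:Rosser}, with $A$ identically false, gives a Rosser predicate that is $\PA$-equivalent to $\PR_0(x)$ on each formula.
By Clauses 2 and 4 of Lemma \ref{lem:base}, Corollary \ref{cor:Pi1} applies to it.
\end{proof}

\section{Conditions under which the conservation theorem can fail}\label{sec:neg}

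We show that $\D{2}$ cannot be weakened.
We begin with Rosser predicates, for which $\bM$ guarantees nothing beyond Proposition \ref{prop:sound}.

\begin{thm}\label{thm:M}
There is a Rosser provability predicate $\PRR(x)$ satisfying $\bM$ such that $\CP(\PRR)=\cS$.
\end{thm}
\begin{proof}
Use the bell with $K=\emptyset$, and let $\lambda_n$ be a $\Sigma_{n+1}$ Solovay sentence over $T$.
Let $F(m,n)$ say that $\nvdash_m\lambda_n$ and $\nvdash_m\neg\lambda_n$.
Let $A(m,x)$ say that, for some $n\leq m$, we have $\Mode(m,n)$, $F(m,n)$, and either $\vdash_m\lambda_n\to x$ or $\vdash_m\neg\lambda_n\to x$.
Lemma \ref{lem:Rosser} applies and gives $\PRR(x)$.
If $T\vdash\varphi\to\psi$, then $\PA$ proves that $\Bell(m)$ implies $\vdash_m\varphi\to\psi$.
Hence $\PRR(x)$ satisfies $\bM$.

Put $\nu_n:\equiv\exists m(\Mode(m,\num{n})\land F(m,\num{n}))$.
This sentence implies both $\PRR(\lambda_n)$ and $\PRR(\neg\lambda_n)$, so $T+\Rfn(\PRR)\vdash\neg\nu_n$.
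Let $\mathcal{M}\models W_n$.
Since $\lambda_n$ is independent of $T$, we have $\mathcal{M}\models\nu_n$.
If $\psi$ is a $\Sigma_n$ sentence and $\mathcal{M}\models\PRR(\psi)$, then $T$ proves $\lambda_n\to\psi$ or $\neg\lambda_n\to\psi$, and hence $T\vdash\psi$.
Thus $\mathcal{M}\models\Rfn_{\Sigma_n}(\PRR)$, and $T+\Rfn_{\Sigma_n}(\PRR)\nvdash\neg\nu_n$.

Every $\Gamma\in\cH$ is contained in some $\Sigma_n$.
The sentence $\neg\nu_n$ is $\Pi_1$, and by Lemma \ref{lem:base}.5 it is $T$-equivalent to a $\Sigma_1$ sentence if $T$ is not $\Sigma_1$-sound.
Therefore $\CP(\PRR)\subseteq\cS$.
\end{proof}

Formalized $\Sigma_1$-completeness does not help either.

\begin{thm}\label{thm:SC}
Let $T$ be $\Sigma_1$-sound.
There are provability predicates $\PR_1(x)$ satisfying $\bM$ and $\SC$, and $\PR_2(x)$ satisfying $\bE$, $\bC$ and $\SC$, such that $\CP(\PR_1)=\CP(\PR_2)=\cS$.
\end{thm}
\begin{proof}
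Let $\lambda_n$ and $\lambda'_n$ be $\Sigma_{n+1}$ Solovay sentences over $T$ and over the consistent theory $T+\neg\Con$, respectively.
Put
\begin{align*}
B_1(y,x)&:\equiv\Prov(\lambda_y\to x)\lor\Prov(\neg\lambda_y\to x),\\
B_2(y,x)&:\equiv\Prov\bigl(x\leftrightarrow(\neg\Con\land\lambda'_y)\bigr).
\end{align*}
Fix $e\in\{1,2\}$.
For every $n$, the following hold.
\begin{enumerate}
\item[(a)] If $\psi$ is a $\Sigma_n$ sentence and $\N\models B_e(\num{n},\psi)$, then $T\vdash\psi$.
\item[(b)] $T+\Con+\{B_e(\num{n},\psi)\to\psi\mid\psi\text{ is a sentence}\}$ is inconsistent.
\end{enumerate}
For $e=1$, (a) follows from the choice of $\lambda_n$.
For $e=2$, it is vacuous, because $\lambda'_n$ is not equivalent in $T+\neg\Con$ to a $\Sigma_n$ sentence.
For (b), take $\psi$ to be $\lambda_n$ and $\neg\lambda_n$ if $e=1$, and $\neg\Con\land\lambda'_n$ if $e=2$.

Let $S:=T+\Rfn(T)+\{B_e(\num{n},\psi)\to\psi\mid n\in\omega,\ \psi\text{ is a $\Sigma_n$ sentence}\}$.
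By (a), each axiom of $S$ follows from $T$ and a true $\Pi_1$ sentence, so $S$ is consistent.
As in Kripke \cite{Kri62}, let $\eta(y)$ be a $\Sigma_1$ formula saying: ``there is an $S$-proof of a sentence of the form $\neg\eta(\num{k})$, and for the least such proof $k=y$''.
If such a proof existed, $S$ would refute a true $\Sigma_1$ sentence.
So $\N\models\neg\exists y\,\eta(y)$, and each $S+\eta(\num{n})$ is consistent.
Also, $\PA$ proves that at most one $y$ satisfies $\eta(y)$.
Define
\[
\PR_e(x):\equiv\Prov(x)\lor\exists y(\eta(y)\land B_e(y,x)).
\]
This is a provability predicate, and it inherits $\SC$ from $\Prov(x)$.
Since $\Prov(x)$ is provably closed under propositional reasoning and $y$ is unique, $\PR_1(x)$ satisfies $\bM$, and $\PR_2(x)$ satisfies $\bE$ and $\bC$.

Under $\eta(\num{n})$, $\PR_e(x)$ is equivalent to $\Prov(x)\lor B_e(\num{n},x)$.
Thus $T+\Rfn(\PR_e)$ proves the $\Pi_1$ sentence $\neg\eta(\num{n})$ by (b), whereas the consistent theory $S+\eta(\num{n})$ proves $\Rfn_{\Sigma_n}(\PR_e)$.
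So $\CP(\PR_e)$ contains no $(\Gamma,\Theta)$ with $\Pi_1\subseteq\Theta$.
\end{proof}

\begin{cor}
Let $T$ be $\Sigma_1$-sound, let $\Gamma\in\cH$ have level at least $2$, and let $\mathcal{F}\subseteq\{\bE,\bM,\bC,\D{3},\SC\}$.
Then $(\Gamma,\Gamma)\in\CP(\PR)$ for all provability predicates satisfying $\mathcal{F}$ if and only if $\mathcal{F}$ contains both $\bM$ and $\bC$.
\end{cor}
\begin{proof}
If $\mathcal{F}$ contains both, apply Theorem \ref{thm:Q}.
Otherwise $\PR_1(x)$ or $\PR_2(x)$ satisfies $\mathcal{F}$.
\end{proof}

\section{Unboundedness and $\Sigma_1$-soundness}\label{sec:sigma}

For the canonical predicate and $\Theta\neq\Sigma_1$, the next theorem is a familiar form of the unboundedness theorem of Kreisel and L\'evy (see \cite{KL68,Lin03,Bek05}).
The point here is the case $\Theta=\Sigma_1$.
For $Z=\emptyset$, results of this kind are due to Smory\'nski \cite{Smo81}, \v{S}vejdar (see \cite[Exercise 5.2]{Lin03}) and Kurahashi \cite[Theorem 6.2]{Kur16}.
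As is usual for such results, we compare witnesses with those of a false provable $\Sigma_1$ sentence.

\begin{thm}\label{thm:unb}
Let $\PR(x)$ be any provability predicate, let $\Theta\in\cH$, and let $Z$ be an r.e.~set of $\Theta^d$ sentences such that $T+Z$ is consistent.
If $\Theta=\Sigma_1$, assume that $T$ is not $\Sigma_1$-sound.
Then $T+\Rfn_\Theta(\PR)$ is not $\Theta$-conservative over $T+Z$.
\end{thm}
\begin{proof}
If $\Theta\neq\Sigma_1$, put $N(x):\equiv\neg\PR(x)$.
If $\Theta=\Sigma_1$, put $N(x):\equiv\theta\prec\PR(x)$, where $\theta$ is the false $T$-provable sentence of Subsection \ref{sub:base}, and $\PR(x)$ is written with one unbounded quantifier.
In both cases $N(x)$ is a $\Theta$ formula, and for every sentence $\psi$,
\begin{equation}\label{eq:N}
T\vdash\PR(\psi)\lor N(\psi),\qquad\text{and}\qquad T\vdash\psi\ \text{ implies }\ T\vdash\neg N(\psi).
\end{equation}

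A \emph{certificate} for $\psi$ is a number $y$ coding a finite conjunction $\xi_y$ of members of $Z$, computations showing that they belong to $Z$, and a $T$-proof of $\xi_y\to\psi$.
Let the $\Delta_1(\PA)$ formula $H(x,y)$ say that $y$ is the least certificate for $x$.
Let $B(x)$ be the $\Theta$ formula
\[
\exists y\bigl(H(x,y)\land\True_\Theta(\neg\xi_y)\bigr)\quad\text{or}\quad\forall y\bigl(H(x,y)\to\True_\Theta(\neg\xi_y)\bigr),
\]
according as $\Theta$ is some $\Sigma_n$ or some $\Pi_n$.
Take a $\Theta$ sentence $\psi$ with $\PA\vdash\psi\leftrightarrow N(\psi)\lor B(\psi)$.
By (\ref{eq:N}), $T+\Rfn_\Theta(\PR)\vdash\psi$.

Suppose $T+Z\vdash\psi$, and let $p$ be the least certificate for $\psi$.
Then $\PA\vdash\psi\leftrightarrow N(\psi)\lor\neg\xi_p$.
So both $\xi_p$ and $\neg\xi_p$ imply $\psi$ in $T$, and $T\vdash\psi$.
By (\ref{eq:N}), $T\vdash\neg N(\psi)$, and hence $T\vdash\neg\xi_p$.
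This contradicts the consistency of $T+Z$.
\end{proof}

Together with Proposition \ref{prop:sound}, this gives the following corollary.
For $Z=\{\Con^n\mid n\in\omega\}$ and the canonical predicate, it answers Question \ref{Q2}.

\begin{cor}
Let $\PR(x)$ be any provability predicate, and let $Z$ be an r.e.~set of $\Pi_1$ sentences consistent with $T$.
Then $T+\Rfn(\PR)$ is $\Sigma_1$-conservative over $T+Z$ if and only if $T$ is $\Sigma_1$-sound.
\end{cor}

\section{The classification of conservation patterns}\label{sec:class}

If $T+\Rfn(\PR)$ is inconsistent, then $(\Gamma,\Theta)\in\CP(\PR)$ merely says that $T+\Rfn_\Gamma(\PR)$ is inconsistent, and we leave this case aside.
It does not arise when $T$ is $\Sigma_1$-sound, nor for Rosser predicates when $T_\omega$ is consistent.
Put
\[
\cD:=\{(\Gamma,\Theta)\in\cH^2\mid\Theta\subseteq\Gamma\},\qquad
\cG:=\bigl(\cD\setminus\{(\Pi_1,\Pi_1)\}\bigr)\cup\{(\Sigma_1,\Pi_1)\}\cup\cS.
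\]
We call $\cX\subseteq\cH^2$ \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $\cX$ is a $\Pi^0_2$ set, under the obvious coding of $\cH^2$.
\item[(A2)] If $(\Gamma,\Theta)\in\cX$, $\Gamma\subseteq\Gamma'$ and $\Theta'\subseteq\Theta$, then $(\Gamma',\Theta')\in\cX$.
\item[(A3)] $\cS\subseteq\cX\subseteq\cD\cup\cS\cup\{(\Sigma_1,\Pi_1)\}$.
\end{enumerate}

\begin{thm}\label{thm:main}
Among predicates whose reflection principle is consistent with $T$:
\begin{enumerate}
\item The conservation patterns of provability predicates are exactly the admissible sets.
\item The conservation patterns of Rosser provability predicates are exactly the admissible sets not containing $(\Sigma_1,\Pi_1)$, together with $\cG$ if $T_\omega$ is consistent.
\end{enumerate}
\end{thm}

We first prove that these restrictions are necessary, and then construct the predicates.

\subsection{Restrictions on the patterns}

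\begin{prop}\label{prop:adm}
If $T+\Rfn(\PR)$ is consistent, then $\CP(\PR)$ is admissible.
\end{prop}
\begin{proof}
(A1) holds because the theories involved are uniformly r.e., and (A2) is clear.
The first inclusion of (A3) is Proposition \ref{prop:sound}.
Suppose $(\Gamma,\Theta)\notin\cD\cup\cS\cup\{(\Sigma_1,\Pi_1)\}$.
Then $\Gamma\subseteq\Theta^d$ by (\ref{eq:dual}).
Moreover $\Theta\neq\Pi_1$, so $\Sigma_1\subseteq\Theta$.
Hence $\Rfn_\Gamma(\PR)$ consists of $\Theta^d$ sentences.
If $\Theta=\Sigma_1$, then $T$ is not $\Sigma_1$-sound, as $(\Gamma,\Theta)\notin\cS$.
Theorem \ref{thm:unb} with $Z=\Rfn_\Gamma(\PR)$ gives $(\Gamma,\Theta)\notin\CP(\PR)$.
\end{proof}

The equivalence of the first two clauses below was proved in \cite[Proposition 3.3]{KK24} under the additional assumption $T+\Rfn(\PRR)\vdash\Con$.

\begin{prop}\label{prop:dich}
Let $\PRR(x)$ be a Rosser provability predicate such that $T+\Rfn(\PRR)$ is consistent.
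The following are equivalent, and imply that $T_\omega$ is consistent:
\begin{enumerate}
\item $(\Sigma_1,\Pi_1)\in\CP(\PRR)$.
\item $T+\Rfn_{\Sigma_1}(\PRR)\vdash\Con$.
\item $\CP(\PRR)=\cG$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1\Rightarrow2)$: By (\ref{eq:incon}), the theory $T+\Rfn_{\Sigma_1}(\PRR)+\neg\Con$ is axiomatized over $T$ by the $\Sigma_1$ sentences $\neg\Con$ and $\PR^*(\sigma)\to\sigma$ for $\sigma\in\Sigma_1$.
If it were consistent, then by Theorem \ref{thm:unb} it would fail to prove some $\Pi_1$ theorem of $T+\Rfn(\PRR)$.

$(2\Rightarrow3)$: For $\Gamma\neq\Pi_1$, the theory $T+\Rfn_\Gamma(\PRR)$ proves $\Con$, and so is equivalent to $T+\Rfn_\Gamma(T)$.
In particular $T+\Rfn(\PRR)\vdash T_\omega$, so $T_\omega$ is consistent.
Fact \ref{fact:Bek} and Proposition \ref{prop:adm} give $\cG\subseteq\CP(\PRR)\subseteq\cG\cup\{(\Pi_1,\Pi_1)\}$.
The consistent theory $T+\Con$ proves $\Rfn_{\Pi_1}(\PRR)$, but by the second incompleteness theorem it does not prove $\Con^2$.
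Hence $(\Pi_1,\Pi_1)\notin\CP(\PRR)$.

$(3\Rightarrow1)$: Immediate.
\end{proof}

\subsection{Predicates with a prescribed pattern}

\begin{thm}\label{thm:real}
Let $\cX$ be admissible with $(\Sigma_1,\Pi_1)\notin\cX$.
There is a Rosser provability predicate $\PRR(x)$ satisfying $\bE$ and $\bC$ such that $\CP(\PRR)=\cX$ and $T+\Rfn(\PRR)\nvdash\Con$.
\end{thm}

We start from $\PR_0(x)$, whose pattern contains $\cD$.
To remove a pair $(\Gamma,\Theta)$, we let the predicate accept one more sentence, up to equivalence, in one mode of the bell.
In that mode the sentence amounts to a $\Theta$ Solovay sentence, so it has no new $\Theta^d$ consequences.
In a second mode it amounts to a $\Gamma^d$ Solovay sentence, so $\Gamma$ reflection does not apply to it.

\begin{proof}
Let $(\Gamma^t,\Theta^t)_{t\in\omega}$ be a primitive recursive list in which each member of $\cD$ occurs infinitely often.
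By (A1), there is an r.e.~set $K'$ such that a pair in $\cD$ belongs to $\cX$ if and only if all its indices $t$ belong to $K'$.
For $j\geq1$, put $\ell(j):=\lfloor\log_2j\rfloor$ and $(\Gamma_j,\Theta_j):=(\Gamma^{\ell(j)},\Theta^{\ell(j)})$.
Use the bell of Subsection \ref{sub:base} with
\[
K:=\{2j,\,2j+1\mid j\geq1\text{ and }\ell(j)\in K'\}.
\]
Write $V:=T+\Rfn(\PR_0)$ and $V_\Gamma:=T+\Rfn_\Gamma(\PR_0)$.
For $j\geq1$, we find primitive recursively a $\Theta_j$ Solovay sentence $\gamma_j$ over $V+\mu_{2j}$ and a $\Gamma_j^d$ Solovay sentence $\lambda_j$ over $T+\mu_{2j+1}$.
Put
\[
\varphi_j:\equiv(\mu_{2j}\land\gamma_j)\lor(\mu_{2j+1}\land\lambda_j).
\]
The bell does not depend on these sentences, so there is no circularity.

Say that $j$ is \emph{ready at $m$} if $\nvdash_m\neg\varphi_j$, and $\nvdash_m\psi\leftrightarrow\varphi_j$ for all formulas $\psi$ with G\"odel number $<\ell(j)$.
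The second requirement prevents nonstandard modes from affecting standard formulas.
Let $A(m,x)$ say that, for some $j$ with $1\leq j\leq m$, we have $\Mode(m,2j)$, $j$ is ready at $m$, and $\vdash_m x\leftrightarrow\varphi_j$.
By the first requirement, Lemma \ref{lem:Rosser} applies.
Let $\PRR(x)$ be the resulting predicate, and write $U:=T+\Rfn(\PRR)$ and $U_\Gamma:=T+\Rfn_\Gamma(\PRR)$.

We check $\bE$ and $\bC$ in $\PA$.
Under $\Con$, the predicate agrees with $\Prov(x)$.
If the bell rings at $m$, the accepted formulas are the $x$ with $\vdash_m x$, together with, for at most one $j$, the $x$ with $\vdash_m x\leftrightarrow\varphi_j$.
This set is closed under conjunction and under $\vdash_m$-equivalence, and $m$ exceeds any given standard proof.
So $\bE$ and $\bC$ hold.

Let $\nu_j$ be the $\Sigma_1$ sentence $\exists m(\Mode(m,\num{2j})\land\text{``$j$ is ready at $m$''})$.
In $\PA$, the $\nu_j$ are pairwise incompatible, and $\nu_j$ implies $\mu_{2j}$ and $\varphi_j\leftrightarrow\gamma_j$.
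For each formula $\psi$, with G\"odel number $g$, $\PA$ proves
\begin{gather}
\PRR(\psi)\leftrightarrow\PR_0(\psi)\lor\bigvee_{\ell(j)\leq g}\bigl(\nu_j\land\PR_0(\psi\leftrightarrow\varphi_j)\bigr),\label{eq:R1}\\
\nu_j\to\bigl(\PRR(\psi)\leftrightarrow\PR_0(\psi)\lor\PR_0(\psi\leftrightarrow\varphi_j)\bigr).\label{eq:R2}
\end{gather}
The finite disjunction in (\ref{eq:R1}) suffices because, if $\ell(j)>g$ and $\vdash_m\psi\leftrightarrow\varphi_j$, then $j$ is not ready at $m$.

\begin{cl}\label{cl:ax}
$U$ is equivalent to $V+\{\nu_j\to\gamma_j\mid j\geq1\}$, and $U\nvdash\Con$.
Moreover $U_\Gamma\vdash V_\Gamma$, and $U_\Gamma\vdash\nu_j\to\gamma_j$ whenever $\varphi_j\in\Gamma$.
\end{cl}
\begin{proof}
By (\ref{eq:R1}), $U_\Gamma\vdash V_\Gamma$.
By (\ref{eq:R2}), $\nu_j$ implies $\PRR(\varphi_j)$, so reflection for $\varphi_j$ yields $\nu_j\to\gamma_j$.
Conversely, $V+(\nu_j\to\gamma_j)$ proves $\nu_j\land\PR_0(\psi\leftrightarrow\varphi_j)\to\psi$ for each sentence $\psi$.
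With (\ref{eq:R1}), this gives the equivalence.
Since $0\notin K$, the theory $W_0$ is consistent.
It proves $V$, $\neg\Con$ and every $\neg\nu_j$.
So $U\nvdash\Con$.
\end{proof}

\begin{cl}\label{cl:local}
$U+\nu_j$ is $\Theta_j^d$-conservative over $V+\nu_j$.
\end{cl}
\begin{proof}
By Claim \ref{cl:ax}, $U+\nu_j$ is equivalent to $V+\nu_j+\gamma_j$.
If it proves $\chi\in\Theta_j^d$, then $V+\mu_{2j}+\gamma_j\vdash\nu_j\to\chi$.
By Lemma \ref{lem:base}.5, $\nu_j\to\chi$ is equivalent in $V+\mu_{2j}$ to a $\Theta_j^d$ sentence.
By the choice of $\gamma_j$, it is provable in $V+\mu_{2j}$.
Hence $V+\nu_j\vdash\chi$.
\end{proof}

\begin{cl}\label{cl:in}
If $(\Gamma,\Theta)\in\cD\cap\cX$, then $(\Gamma,\Theta)\in\CP(\PRR)$.
\end{cl}
\begin{proof}
Let $U\vdash\chi$ with $\chi\in\Theta$.
Take a minimal finite set $J$ such that
\begin{equation}\label{eq:J}
V\vdash\bigwedge_{j\in J}(\nu_j\to\gamma_j)\to\chi.
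\end{equation}
Let $j\in J$.
Then $V+\nu_j\nvdash\chi$, since otherwise a case distinction on $\nu_j$ would allow us to remove $j$ from $J$.
This has two consequences.
First, $\Theta\nsubseteq\Theta_j^d$ by Claim \ref{cl:local}, so $\Theta_j\subseteq\Theta$ by (\ref{eq:dual}).
Second, $\PA\nvdash\neg\mu_{2j}$, so $\ell(j)\notin K'$ by Lemma \ref{lem:base}.3, and therefore $(\Gamma_j,\Theta_j)\notin\cX$.

By (A2), it follows that $\Gamma\nsubseteq\Gamma_j$, that is, $\Gamma_j^d\subseteq\Gamma$.
We have $\Theta_j\subseteq\Theta\subseteq\Gamma$, and $\Theta_j\neq\Gamma$ because $\Theta_j\subseteq\Gamma_j$.
So $\Gamma$ has a higher level than $\Theta_j$.
Consequently $\varphi_j\in\Gamma$ and $(\nu_j\to\gamma_j)\in\Gamma^d$.

Thus the sentence in (\ref{eq:J}) belongs to $\Gamma$, and $V_\Gamma$ proves it by Theorem \ref{thm:all}.
By Claim \ref{cl:ax}, $U_\Gamma$ proves both this sentence and its antecedent.
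Hence $U_\Gamma\vdash\chi$.
\end{proof}

\begin{cl}\label{cl:out}
If $(\Gamma,\Theta)\in\cD\setminus\cX$, then $U_\Gamma$ has a model in which all $\Theta^d$ theorems of $U$ are true and some $\Theta$ theorem of $U$ is false.
\end{cl}
\begin{proof}
Choose $t\notin K'$ with $(\Gamma^t,\Theta^t)=(\Gamma,\Theta)$, and consider the $2^t$ numbers $j$ with $\ell(j)=t$.
For each of them, $T+\mu_{2j+1}$ is consistent and proves $\varphi_j\leftrightarrow\lambda_j$.
So $\varphi_j$ is not $T$-equivalent to any $\Gamma$ sentence, and in particular $T\nvdash\neg\varphi_j$.
These $\varphi_j$ are pairwise incompatible, and hence pairwise inequivalent, in $T$.
As $2^t>t$, we can fix one such $j$ for which $\varphi_j$ is not $T$-equivalent to any formula with G\"odel number $<t$.

We show that $W_{2j}+\neg\gamma_j$ is consistent.
Otherwise $V+\mu_{2j}+\neg\gamma_j$ proves a disjunction $\bigvee_{l<k}\PR_0(\psi_l)$ in which no $\psi_l$ is provable in $T$.
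This disjunction is $\Delta_1(\PA+\mu_{2j})$ by Clauses 2 and 5 of Lemma \ref{lem:base}.
By the choice of $\gamma_j$, it is provable in $V+\mu_{2j}$, and hence in $W_{2j}$.
This contradicts the consistency of $W_{2j}$.

Let $\mathcal{M}\models W_{2j}+\neg\gamma_j$, and let $m$ be the stage at which the bell rings in $\mathcal{M}$.
For standard $\psi$, we have $\vdash_m\psi$ in $\mathcal{M}$ if and only if $T\vdash\psi$.
So $\mathcal{M}\models\nu_j$ by the choice of $j$.
Let $\psi$ be a $\Gamma$ sentence with $\mathcal{M}\models\PRR(\psi)$.
By (\ref{eq:R2}), $T$ proves $\psi$ or $\psi\leftrightarrow\varphi_j$, and the latter is impossible.
Thus $\mathcal{M}\models U_\Gamma$.
Since $\mathcal{M}\models V+\nu_j$, Claim \ref{cl:local} shows that all $\Theta^d$ theorems of $U$ hold in $\mathcal{M}$.

The theorem $\nu_j\to\gamma_j$ of $U$ is false in $\mathcal{M}$.
If $\Theta\neq\Sigma_1$, it is a $\Theta$ sentence.
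If $\Theta=\Sigma_1$, then $T$ is not $\Sigma_1$-sound, because $\cS\subseteq\cX$.
In that case it is $T$-equivalent to a $\Sigma_1$ sentence by Lemma \ref{lem:base}.5.
\end{proof}

By Claims \ref{cl:in} and \ref{cl:out}, the sets $\CP(\PRR)$ and $\cX$ agree on $\cD$.
Since $U\nvdash\Con$, Propositions \ref{prop:adm} and \ref{prop:dich} give $\cS\subseteq\CP(\PRR)\subseteq\cD\cup\cS$.
The same inclusions hold for $\cX$.
Therefore $\CP(\PRR)=\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:adm} and \ref{prop:dich} show that no other patterns occur.
Theorem \ref{thm:real} realizes every admissible set without $(\Sigma_1,\Pi_1)$ by a Rosser predicate.
Suppose that $T_\omega$ is consistent.
Then the predicate of Fact \ref{fact:Kur} has a consistent reflection principle by Fact \ref{fact:Gor}, and its pattern is $\cG$ by Proposition \ref{prop:dich}.
This proves Clause 2.

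For Clause 1, it remains to realize an admissible $\cX$ containing $(\Sigma_1,\Pi_1)$.
By (A3), no other pair $(\Gamma,\Theta)\in\cX$ satisfies $\Gamma\subseteq\Sigma_1$ and $\Pi_1\subseteq\Theta$.
So $\cX':=\cX\setminus\{(\Sigma_1,\Pi_1)\}$ is admissible.
Let $\PRR(x)$, $U$ and $U_\Gamma$ be as in the proof of Theorem \ref{thm:real} for $\cX'$.
Enumerate the $\Pi_1$ theorems of $U$ primitive recursively as $\pi_0,\pi_1,\dots$.
They are all true, because $U$ is consistent.
Let $\tau_n$ be the refutable sentence $\exists v(v\neq v\land\num{n}=\num{n})$, which belongs to every class in $\cH$ except $\Pi_1$.
Then
\[
\PR(x):\equiv\PRR(x)\lor\exists n\bigl(x=\gn{\tau_n}\land\True_{\Sigma_1}(\neg\pi_n)\bigr)
\]
is a provability predicate.
Its reflection instance for $\tau_n$ is equivalent to $(\PRR(\tau_n)\to\tau_n)\land\pi_n$, and its other instances are equivalent to those of $\PRR(x)$.
So $T+\Rfn(\PR)$ is equivalent to $U$, and $T+\Rfn_{\Pi_1}(\PR)$ to $U_{\Pi_1}$.
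For $\Gamma\neq\Pi_1$, the theory $T+\Rfn_\Gamma(\PR)$ is equivalent to $U_\Gamma+\{\pi_n\mid n\in\omega\}$.

If $\Gamma$ has level at least $2$, then $(\Gamma,\Pi_1)\in\cX'$ by (A2), so $U_\Gamma$ already proves every $\pi_n$.
Hence $\CP(\PR)$ and $\cX$ agree on all pairs with $\Gamma\neq\Sigma_1$.
Both contain $(\Sigma_1,\Pi_1)$ and both satisfy (A3), so only $(\Sigma_1,\Sigma_1)$ remains.
If this pair is in $\cX$, then it is in $\CP(\PRR)$, and hence in $\CP(\PR)$.
If it is not, then Claim \ref{cl:out} gives a model of $U_{\Sigma_1}+\{\pi_n\mid n\in\omega\}$ falsifying a $\Sigma_1$ theorem of $U$.
Therefore $\CP(\PR)=\cX$.
\end{proof}

Finally, we derive the statement given in the introduction.

\begin{cor}\label{cor:diag}
A set $\cY\subseteq\cH$ equals $\{\Gamma\mid(\Gamma,\Gamma)\in\CP(\PRR)\}$ for some Rosser provability predicate $\PRR(x)$ if and only if $\cY$ is $\Pi^0_2$ and, in case $T$ is $\Sigma_1$-sound, contains $\Sigma_1$.
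The predicate can be chosen to satisfy $\bE$ and $\bC$.
\end{cor}
\begin{proof}
The conditions are necessary, by Proposition \ref{prop:sound} and because conservativity between r.e.~theories is a $\Pi^0_2$ property.
Conversely, if they hold, then
\[
\{(\Gamma,\Theta)\in\cH^2\mid\Theta\subsetneq\Gamma\}\cup\{(\Gamma,\Gamma)\mid\Gamma\in\cY\}\cup\cS
\]
is admissible and does not contain $(\Sigma_1,\Pi_1)$.
Apply Theorem \ref{thm:real}.
\end{proof}

\end{document}
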